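\documentclass[reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\pe}{p^{\varepsilon}}
\newcommand{\fe}{f^{\varepsilon}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Artificial compressibility and suitable solutions]{A short proof that an artificial compressibility method yields suitable weak solutions to the 3D Navier-Stokes equations in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berselli and Spirito that the approximation $\dive u=\e\Delta p$, with Navier boundary conditions, converges to a suitable weak solution of the Navier-Stokes equations. The uniform bound on the pressure is obtained by solving a scalar linear ordinary differential equation.
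\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Fix $T>0$ and a bounded domain $\Omega\subset\R^3$ whose boundary $\Gamma$ is of class $C^{1,1}$, and put $Q_T=(0,T)\times\Omega$. We are concerned with the Navier-Stokes equations
\begin{equation}
\label{eq:nse}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dive u=0\qquad\text{in }Q_T,
\end{equation}
with initial datum $u_0$ and with the Navier conditions
\begin{equation}
\label{eq:bc}
u\cdot n=0,\qquad n\cdot\D u\cdot\tau=0\qquad\text{on }(0,T)\times\Gamma.
\end{equation}
Here $\D u=\frac12(\nabla u+\nabla u^{T})$, $n$ is the outer unit normal, and $\tau$ ranges over the tangent vectors.

Global weak solutions go back to Leray~\cite{Ler} and Hopf~\cite{Hop}. The partial regularity theory of Caffarelli, Kohn, and Nirenberg~\cite{CKN} applies to the \emph{suitable} ones, which satisfy a local form of the energy inequality. It is therefore natural to ask which approximation schemes have suitable limits. Positive answers were given by Beir\~ao da Veiga~\cite{Bei} for a class of regularizations, by Guermond~\cite{Gue} for certain Galerkin schemes, and by Donatelli and Spirito~\cite{DS} for the scheme $\e\partial_tp+\dive u=0$ in the whole space.

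Berselli and Spirito~\cite{BS} treated the following member of the family of artificial compressibility methods initiated by Chorin~\cite{Cho} and Temam~\cite{Tem}:
\begin{equation}
\label{eq:app}
\begin{aligned}
\partial_t\ue+(\ue\cdot\nabla)\ue+\tfrac12\ue\dive\ue-2\dive\D\ue+\nabla\pe&=0&&\text{in }Q_T,\\
-\e\Delta\pe+\dive\ue&=0&&\text{in }Q_T.
\end{aligned}
\end{equation}
The velocity $\ue$ satisfies~\eqref{eq:bc} and starts from $\ue_0$. The pressure $\pe$ has zero mean over $\Omega$ and zero normal derivative on $\Gamma$. The purpose of this note is to give a simpler proof of their main result, which we state with the terminology of Section~\ref{sec:pre}.

\begin{theorem}
\label{teo:main}
Let $(\ue,\pe)$, $\e\to0$, be a sequence of weak solutions of~\eqref{eq:app} whose initial data $\ue_0\in L^2_{\sigma,\tau}(\Omega)$ converge to $u_0$ strongly in $L^2(\Omega)$. Then
\begin{equation}
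\label{eq:m1}
\|\pe\|_{L^{5/3}(Q_T)}\le C\qquad\text{for all }\e,
\end{equation}
where $C$ depends only on $\Omega$, $T$, and $\sup_\e\|\ue_0\|_2$. Moreover, along a subsequence,
\begin{equation}
\label{eq:m2}
\begin{aligned}
\ue&\overset{*}{\rightharpoonup}u&&\text{weakly* in }L^\infty(0,T;L^2(\Omega)),\\
\nabla\ue&\rightharpoonup\nabla u&&\text{weakly in }L^2(Q_T),\\
\pe&\rightharpoonup p&&\text{weakly in }L^{5/3}(Q_T),
\end{aligned}
\end{equation}
where $u$ is a Leray-Hopf weak solution and $(u,p)$ is a suitable weak solution of~\eqref{eq:nse}-\eqref{eq:bc} with datum $u_0$.
\end{theorem}

\begin{remark}
In~\cite{BS} it is also assumed that the data are bounded in $H^1(\Omega)$, and that $\Omega$ is simply connected and not axisymmetric. We do not need these hypotheses. In~\cite[Thm.~1.3]{BS} the subsequence is left implicit, and the space for $\nabla\ue$ is printed as $L^\infty(0,T;L^2(\Omega))$. This is a misprint, since it would amount to global regularity; the convergence proved there is~\eqref{eq:m2}, see~\cite[(4.1)]{BS}.
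\end{remark}

The heart of the theorem is~\eqref{eq:m1}. In~\cite{BS} it is proved by the method of Bul\'\i\v{c}ek, M\'alek, and Rajagopal~\cite{BMR}, variants of which appear in~\cite{BFM,Con,MZ}. One tests the momentum equation with $\nabla g^\e$, where $\Delta g^\e$ is the mean-free part of $|\pe|^{-1/3}\pe$. This test field depends on time through the solution, so one has to differentiate $\pe$ in time and apply a chain rule to $\|\pe\|_{5/3}^{5/3}$, before absorbing the remaining terms.

We test instead with a gradient that depends \emph{neither on the solution nor on time}. For each fixed $h$, the function $y(t)=\int_\Omega\pe(t)h\,dx$ then solves
\begin{equation}
\label{eq:idea}
\e y'+y=F,\qquad y(0)=0,
\end{equation}
where $F$ is controlled by the energy. Thus $y$ is the convolution of $F$ with a kernel of mass one, and~\eqref{eq:m1} follows.

The passage to the limit is shorter as well. To dispose of the flux $\e\pe\nabla\pe$, the proof in~\cite{BS} uses the Helmholtz decomposition, a second compactness argument for the projected equation, and further elliptic estimates. We integrate this term by parts and use H\"older's inequality. Altogether we need one elliptic estimate and one compactness argument.

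The use of Neumann potentials, their coupling with the second equation in~\eqref{eq:app}, and the exponents in~\eqref{eq:a} are taken from~\cite{BMR,BS}. Testing with fixed gradients and solving the resulting equation in time is a familiar device for acoustic waves in the low Mach number limit~\cite{DGLM}. For strong solutions, the constraint $\dive u=\e\Delta p$ has been studied by linear resolvent methods in~\cite{KM}. We are not aware of an earlier proof of~\eqref{eq:m1} by way of~\eqref{eq:idea}.

\subsection*{Plan of the paper}
Section~\ref{sec:pre} contains the definitions and three classical tools. The pressure is estimated in Section~\ref{sec:ape}, and the limit is taken in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:pre}
We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$, and $(\cdot,\cdot)$ for the integral over $\Omega$ of a product. We set
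\begin{gather*}
H^1_\tau(\Omega)=\{v\in H^1(\Omega):v\cdot n=0\text{ on }\Gamma\},\\
L^2_{\sigma,\tau}(\Omega)=\{v\in L^2(\Omega):(v,\nabla\psi)=0\text{ for all }\psi\in H^1(\Omega)\}.
\end{gather*}
The second space consists of the tangential divergence-free fields. The viscous and convective terms are collected in
\[
a(v,w)=2(\D v,\D w)+\big((v\cdot\nabla)v+\tfrac12v\dive v,\,w\big).
\]
A \emph{test field} is a $\phi\in C^1([0,T];H^1_\tau(\Omega))$ with $\phi(T)=0$. For both~\eqref{eq:nse} and~\eqref{eq:app}, the weak form of the momentum equation is
\begin{equation}
\label{eq:weak}
\int_0^T\big[-(u,\partial_t\phi)+a(u,\phi)-(p,\dive\phi)\big]\,dt=(u_0,\phi(0)).
\end{equation}

\begin{definition}
\label{def:lh}
A field $u\in L^2(0,T;H^1_\tau(\Omega))$, weakly continuous from $[0,T]$ to $L^2_{\sigma,\tau}(\Omega)$, is a Leray-Hopf weak solution of~\eqref{eq:nse}-\eqref{eq:bc} if~\eqref{eq:weak} holds for all divergence-free test fields (for which the pressure term is absent), and
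\begin{equation}
\label{eq:ei}
\frac12\|u(t)\|_2^2+2\int_0^t\|\D u\|_2^2\,ds\le\frac12\|u_0\|_2^2\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

\begin{definition}
\label{def:sws}
The pair $(u,p)$ is a suitable weak solution if $u$ is a Leray-Hopf weak solution, $p\in L^{5/3}(Q_T)$, \eqref{eq:weak} holds for all test fields with $\dive\phi\in L^{5/2}(Q_T)$, and for all $0\le\varphi\in C_c^\infty(Q_T)$
\begin{equation}
\label{eq:lei}
\int_{Q_T}|\nabla u|^2\varphi\le\int_{Q_T}\Big[\frac{|u|^2}{2}(\partial_t\varphi+\Delta\varphi)+\Big(\frac{|u|^2}{2}+p\Big)u\cdot\nabla\varphi\Big].
\end{equation}
\end{definition}

\begin{definition}
\label{def:app}
The pair $(\ue,\pe)$ is a weak solution of~\eqref{eq:app} if:

\noindent 1) $\ue\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_\tau(\Omega))$, and $\pe\in L^2(0,T;H^1(\Omega))$ has zero mean for a.e.\ $t$;

\noindent 2) $(\ue,\pe,\ue_0)$ satisfies~\eqref{eq:weak} for all test fields, and for a.e.\ $t$
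\begin{equation}
\label{eq:con}
\e(\nabla\pe,\nabla\psi)=(\ue,\nabla\psi)\qquad\text{for all }\psi\in H^1(\Omega);
\end{equation}
3) for a.e.\ $t$
\begin{equation}
\label{eq:eie}
\frac12\|\ue(t)\|_2^2+\int_0^t\big(2\|\D\ue\|_2^2+\e\|\nabla\pe\|_2^2\big)\,ds\le\frac12\|\ue_0\|_2^2;
\end{equation}
4) for all $0\le\varphi\in C_c^\infty(Q_T)$
\begin{multline}
\label{eq:leie}
\int_{Q_T}\big(|\nabla\ue|^2+|\dive\ue|^2+\e|\nabla\pe|^2\big)\varphi
\le\int_{Q_T}\frac{|\ue|^2}{2}(\partial_t\varphi+\Delta\varphi)\\
+\int_{Q_T}\Big[\Big(\frac{|\ue|^2}{2}+\pe-\dive\ue\Big)\ue-\e\pe\nabla\pe\Big]\cdot\nabla\varphi.
\end{multline}
\end{definition}

\begin{remark}
Up to evident misprints, these are the notions of~\cite{BS}, with~\eqref{eq:leie} in the form given in~\cite[Rem.~2.5]{BS}. There Definition~\ref{def:lh} is written by means of the identity
\[
2(\D v,\D w)=(\nabla v,\nabla w)-\int_\Gamma v\cdot\nabla n\cdot w\,dS,
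\]
valid for $v,w\in H^1_\tau(\Omega)$ with $\dive v=0$. Also, the test fields there are called smooth, which we understand as being as regular as $n$. By density this gives the same solutions of~\eqref{eq:app}. Indeed, extend $n$ to $\overline\Omega$, and given $w\in H^1_\tau(\Omega)$ take $w_k\in C^\infty(\overline\Omega)$ and $z_k\in C^\infty_c(\Omega)$ converging in $H^1$ to $w$ and to $(w\cdot n)n\in H^1_0(\Omega)$, respectively. Then the tangential fields $w_k-(w_k\cdot n)n+z_k$ converge to $w$ in $H^1$.
\end{remark}

Besides the Sobolev and Poincar\'e inequalities, we use three classical facts: Korn's inequality~\cite{Nit}, the regularity of the Neumann problem in $C^{1,1}$ domains (\cite[Sec.~2.4]{Gri} with the Fredholm alternative), and the Aubin-Lions lemma~\cite[Cor.~4]{Sim}.

\begin{lemma}
\label{lem:tools}
\textup{(i)} $\|v\|_{1,2}\le C(\Omega)(\|v\|_2+\|\D v\|_2)$ for all $v\in H^1(\Omega)$.

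\noindent\textup{(ii)} For $h\in L^{5/2}(\Omega)$ with mean value $\bar h$, there is $g\in W^{2,5/2}(\Omega)$ with
\[
\Delta g=h-\bar h\ \text{ in }\Omega,\qquad\nabla g\cdot n=0\ \text{ on }\Gamma,\qquad\|g\|_{2,5/2}\le C(\Omega)\|h\|_{5/2}.
\]
\textup{(iii)} A sequence bounded in $L^2(0,T;H^1(\Omega))$, with time derivatives bounded in $L^{5/3}(0,T;W^{-1,5/3}(\Omega))$, is relatively compact in $L^2(Q_T)$.
\end{lemma}

\section{Estimates on the pressure uniform in $\e$}
\label{sec:ape}
From now on $(\ue,\pe)$ is as in Theorem~\ref{teo:main}, and $C$ denotes constants depending only on $\Omega$, $T$, and $\sup_\e\|\ue_0\|_2$. By~\eqref{eq:eie} and Korn's inequality,
\begin{equation}
\label{eq:en}
\|\ue\|_{L^\infty(0,T;L^2)}+\|\ue\|_{L^2(0,T;H^1)}+\sqrt\e\,\|\nabla\pe\|_{L^2(Q_T)}\le C.
\end{equation}
We have $W^{1,5/2}(\Omega)\subset L^{15}(\Omega)$, $\frac{13}{30}+\frac12+\frac1{15}=1$, and $\|v\|_{30/13}\le C\|v\|_2^{4/5}\|v\|_{1,2}^{1/5}$. Hence H\"older's inequality gives, for a.e.\ $t$ and all $w\in W^{1,5/2}(\Omega)$,
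\begin{equation}
\label{eq:a}
|a(\ue(t),w)|\le C\big(1+\|\ue(t)\|_{30/13}\big)\|\nabla\ue(t)\|_2\|w\|_{1,5/2}\le\fe(t)\|w\|_{1,5/2},
\end{equation}
where $\fe=C(1+\|\ue\|_{1,2}^{6/5})$. By~\eqref{eq:en}, $\fe$ is bounded in $L^{5/3}(0,T)$.

\begin{lemma}
\label{lem:p}
We have $\|\pe\|_{L^{5/3}(Q_T)}\le C$ and $\e\|\pe\|^2_{L^2(Q_T)}\le C\e^{2/5}$.
\end{lemma}

\begin{proof}
Fix $h\in L^{5/2}(\Omega)$, take $g$ from Lemma~\ref{lem:tools}(ii), and put $y(t)=(\pe(t),h)$. Since $\pe$ has zero mean, \eqref{eq:con} holds, and $\ue_0\in L^2_{\sigma,\tau}(\Omega)$, we have
\[
(\pe,\Delta g)=y,\qquad(\ue,\nabla g)=\e(\nabla\pe,\nabla g)=-\e y,\qquad(\ue_0,\nabla g)=0.
\]
As $\nabla g\in H^1_\tau(\Omega)$, we may take $\phi=\theta(t)\nabla g$ in~\eqref{eq:weak}, for any $\theta\in C^1([0,T])$ with $\theta(T)=0$. This gives
\[
\int_0^Ty\,(\theta-\e\theta')\,dt=\int_0^Ta(\ue,\nabla g)\,\theta\,dt,
\]
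which is the weak form of~\eqref{eq:idea} with $F=a(\ue,\nabla g)\in L^{5/3}(0,T)$. Therefore, for a.e.\ $t$,
\begin{equation}
\label{eq:duh}
(\pe(t),h)=\int_0^tk_\e(t-s)\,a(\ue(s),\nabla g)\,ds,\qquad k_\e(t):=\frac1\e e^{-t/\e}.
\end{equation}
By~\eqref{eq:a}, $|a(\ue(s),\nabla g)|\le C\fe(s)\|h\|_{5/2}$. Taking the supremum over a countable dense subset of the unit ball of $L^{5/2}(\Omega)$, we get
\begin{equation}
\label{eq:pt}
\|\pe(t)\|_{5/3}\le C\int_0^tk_\e(t-s)\fe(s)\,ds\qquad\text{for a.e.\ }t.
\end{equation}
Since $\int_0^\infty k_\e=1$, Young's convolution inequality proves the first bound.

For the second, $\psi=\pe$ in~\eqref{eq:con} gives $\|\e\nabla\pe\|_2\le\|\ue\|_2\le C$. By the Sobolev-Poincar\'e inequality and~\eqref{eq:en},
\[
\int_0^T\|\e\pe\|_{5/2}^{5/2}\,dt\le C\int_0^T\|\e\nabla\pe\|_2^{5/2}\,dt\le C\int_0^T\|\e\nabla\pe\|_2^{2}\,dt\le C\e.
\]
Hence $\e\|\pe\|_{L^2(Q_T)}^2\le\|\pe\|_{L^{5/3}(Q_T)}\|\e\pe\|_{L^{5/2}(Q_T)}\le C\e^{2/5}$.
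\end{proof}

\begin{remark}
The Navier conditions are what makes $\nabla g$ an admissible test field: it is tangential, but need not vanish on $\Gamma$. We also note that~\eqref{eq:pt} and $\|k_\e\|_{L^{5/2}(0,\infty)}\le\e^{-3/5}$ give $\e\|\pe(t)\|_{5/3}^{5/3}\le C$ for a.e.\ $t$, the other estimate of~\cite[Lem.~3.1]{BS}.
\end{remark}

\section{Proof of the Main Theorem}
\label{sec:proof}
Estimate~\eqref{eq:m1} is contained in Lemma~\ref{lem:p}. Together with~\eqref{eq:en}, it yields a subsequence satisfying~\eqref{eq:m2}, with $u\in L^2(0,T;H^1_\tau(\Omega))$. Since $\e\nabla\pe\to0$ in $L^2(Q_T)$, \eqref{eq:con} shows that $u(t)\in L^2_{\sigma,\tau}(\Omega)$ for a.e.\ $t$. In particular, $\dive\ue\rightharpoonup0$ weakly in $L^2(Q_T)$.

By~\eqref{eq:weak} and~\eqref{eq:a},
\[
\|\partial_t\ue\|_{W^{-1,5/3}(\Omega)}\le C\big(\fe+\|\pe\|_{5/3}\big),
\]
and the right-hand side is bounded in $L^{5/3}(0,T)$. So $\ue\to u$ in $L^2(Q_T)$ by Lemma~\ref{lem:tools}(iii), and we may assume that $\ue(t)\to u(t)$ in $L^2(\Omega)$ for a.e.\ $t$. By~\eqref{eq:en} and $\|v\|_{10/3}^{10/3}\le C\|v\|_2^{4/3}\|v\|_{1,2}^2$, the sequence $\ue$ is bounded in $L^{10/3}(Q_T)$. Hence
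\begin{equation}
\label{eq:strong}
\ue\to u\qquad\text{strongly in }L^3(Q_T).
\end{equation}
The limit is bounded in $L^2_{\sigma,\tau}(\Omega)$ and has $\partial_tu\in L^{5/3}(0,T;W^{-1,5/3}(\Omega))$. It therefore has a representative that is weakly continuous from $[0,T]$ to $L^2_{\sigma,\tau}(\Omega)$.

Let $\phi$ be a test field with $\dive\phi\in L^{5/2}(Q_T)$. Since $\phi\in L^6(Q_T)$, \eqref{eq:strong} gives $\ue\otimes\phi\to u\otimes\phi$ strongly in $L^2(Q_T)$. As $\nabla\ue\rightharpoonup\nabla u$, the convective term in~\eqref{eq:weak} converges. The other terms are linear, so $(u,p,u_0)$ satisfies~\eqref{eq:weak}. By lower semicontinuity, \eqref{eq:eie} gives~\eqref{eq:ei} for a.e.\ $t$, and then for every $t$ by weak continuity. Thus $u$ is a Leray-Hopf weak solution with associated pressure $p$.

Finally, in~\eqref{eq:leie} we discard two non-negative terms on the left and integrate $\e\pe\nabla\pe=\frac\e2\nabla|\pe|^2$ by parts:
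\begin{multline*}
\int_{Q_T}|\nabla\ue|^2\varphi\le\int_{Q_T}\frac{|\ue|^2}{2}(\partial_t\varphi+\Delta\varphi)\\
+\int_{Q_T}\Big(\frac{|\ue|^2}{2}+\pe-\dive\ue\Big)\ue\cdot\nabla\varphi+\frac\e2\int_{Q_T}|\pe|^2\Delta\varphi.
\end{multline*}
The left-hand side is weakly lower semicontinuous, and the first integral on the right converges by~\eqref{eq:strong}. In the second, the bracket converges to $\frac12|u|^2+p$ weakly in $L^{3/2}(Q_T)$, while $\ue\to u$ strongly in $L^3(Q_T)$. The last term is $O(\e^{2/5})$ by Lemma~\ref{lem:p}. Letting $\e\to0$ we obtain~\eqref{eq:lei}, so $(u,p)$ is suitable.\qed

\end{document}
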